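# The Capacity of a Quantum Memory with Stuck-At Defects Known at the Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary memory with a fraction $p$ of stuck cells stores $1-p$ bits per cell if the writer knows the defects, even when the reader does not. In 2008 Dupuis asked how many qubits a defective memory can store. The known capacity expressions require either regularization or an auxiliary system of unbounded dimension. We study the standard defect model, in which each cell is either perfect or stuck at a uniformly random basis state. We prove that the quantum capacity of the qubit memory is exactly $1-h_2(p/2)$ qubits per cell for $p\le 4\cdot10^{-5}$, where $h_2$ is the binary entropy in bits. For every $p$ we determine the loss relative to $1-p$ within a factor of $3/2$, and we show that the exact formula fails when defects are frequent. We also find the entanglement-assisted capacity for every $p$ and every cell dimension. In contrast to the classical case, the reader's ignorance of the defects always reduces these capacities. The main tool is an entropy inequality for block matrices with two remainder terms, which account for all correlations that the encoder can create between cells.

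## I. Introduction

Memories with defective cells are among the oldest examples of channels whose state is known to the encoder. The writer can test the device and adapt the stored word to its faults, while the reader sees only the contents of the cells. Kuznetsov and Tsybakov [1] showed that the reader's ignorance costs nothing: asymptotically, every working cell carries a full bit. Gel'fand and Pinsker [2] and Heegard and El Gamal [3] extended this result to general channels with noncausal state information.

In this paper we consider the same device with quantum cells and quantum data. The classical solution chooses, among many words representing the message, one that agrees with the stuck cells. A quantum code must do this coherently, and the decoder must separate the data from everything that depends on the defects.

The problem was posed by Dupuis [4], in a version where defective cells output $|0\rangle$ and working cells may depolarize. He proved that the entanglement-assisted classical capacity of a channel with state known at the encoder is
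$$\sup\,[I(R;B)-I(R;S)],\tag{1}$$
where $R$ is an auxiliary quantum system. He pointed out that (1) does not allow one to compute the capacity, because no bound on the dimension of $R$ is available. Further coding theorems appear in [5]–[7]. Without entanglement, only achievable rates and regularized expressions are known in general [4], [5], [8]. Bernard and Padakandla [9] recently studied the loss caused by an uninformed receiver for classical-quantum channels. To our knowledge, neither the quantum capacity nor the assisted capacity of a stuck-at quantum memory has been evaluated at any $0<p<1$.

Recent work [11], [12] determines the quantum capacity of low-noise channels without side information. It does not cover our setting. Here each input may depend on the whole defect pattern, so some cells can be used to describe the defects of others. Such schemes do help when defects are frequent, and the converse must rule them out when defects are rare.

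Our converse uses an entropy inequality for block matrices, related to Audenaert's norm compression problem [13]. Tang, Zhu, Bai and Wang [14] proved such an inequality for triangular block matrices by writing entropy as an integral of log-determinants. Extensions appear in [15]–[17]. We use their integral representation and, as in [15], peel off one cell at a time. Our first lemma belongs to this family of results and suffices for the assisted capacity. The unassisted capacity needs more. We show that the slack in the inequality dominates two classical information quantities, with coefficients that sum to one. Over a block, these quantities cancel the effect of the encoder's knowledge of the other cells.

The paper is organized as follows. Section II defines the model, and Section III states the results and discusses special cases. Sections IV and V give the achievability and converse proofs. Section VI proves the block entropy inequalities, and Section VII concludes. The Appendix treats cells that are all stuck at zero.

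## II. Notation and Problem Definition

Logarithms are natural, $h$ is the binary entropy, and $H$ denotes Shannon or von Neumann entropy. For positive semidefinite matrices, not necessarily normalized, write
$$\eta(P)=-\operatorname{Tr}P\ln P,\qquad D(P\|P')=\operatorname{Tr}P(\ln P-\ln P').$$
For any matrix $K$, let $E(K)=\eta(K^\dagger K)$. This quantity is additive under direct sums. The Hilbert–Schmidt norm is $\|\cdot\|_2$. Standard facts on quantum entropy are used as in [20].

A cell is a $d$-dimensional system with basis $\{|z\rangle:z\in\mathbb Z_d\}$. Fix $0<p<1$. The cell states $S_1,\dots,S_n$ are i.i.d. on $\mathbb Z_d\cup\{*\}$, with
$$P_S(*)=1-p,\qquad P_S(s)=p/d\quad(s\in\mathbb Z_d).$$
A cell in state $*$ is noiseless. A cell in state $s\in\mathbb Z_d$ discards its input and outputs $|s\rangle$. The input and output systems are $A^n$ and $B^n$.

A word $z^n$ is *consistent* with $s^n$ if $z_i=s_i$ whenever $s_i\ne*$. Let $\mathcal H(s^n)$ be the span of the consistent basis vectors. Every output is supported on $\mathcal H(s^n)$, and every input supported there is left unchanged.

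**Definition 1.** A $(k,n)$ quantum code consists of a $k$-dimensional system $M$, an encoding channel $M\to A^n$ for each $s^n$, and one decoding channel $B^n\to\hat M$. Let $M$ be in a maximally entangled state $\Phi$ with a reference $R$. The fidelity of the code is $\langle\Phi|\rho_{\hat MR}|\Phi\rangle$, where $\rho_{\hat MR}$ is the final state averaged over $S^n$. The quantum capacity $Q_d(p)$ is the supremum of the asymptotic rates $\frac1n\ln k$ of code sequences whose fidelity tends to one.

**Definition 2.** In an entanglement-assisted code, the encoder and decoder share a finite-dimensional state on $A_0R$, independent of $S^n$. The encoder applies a channel $A_0\to A^n$ that depends on a uniform classical message and on $s^n$. The decoder measures $B^nR$. The capacity under vanishing average error is $C_{E,d}(p)$.

By teleportation and dense coding, the assisted quantum capacity is $C_{E,d}(p)/2$.

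Let $\pi=(1-p+\frac pd,\frac pd,\dots,\frac pd)$ be a distribution on $\mathbb Z_d$, and let $\Gamma_d(p)$ be its entropy. In particular, $\Gamma_2(p)=h(p/2)$.

## III. Capacity Results for the Defective Memory

### A. Capacity

**Theorem 1.** *For $0<p\le4\cdot10^{-5}$, the quantum capacity of the qubit memory is*
$$Q_2(p)=\ln2-h(p/2).\tag{2}$$
*For every $0<p<1$,*
$$\tfrac23\big[h(p/2)-p\ln2\big]\;\le\;(1-p)\ln2-Q_2(p)\;\le\;h(p/2)-p\ln2.\tag{3}$$

**Theorem 2.** *For every $d\ge2$ and $0<p<1$,*
$$C_{E,d}(p)=(2-p)\ln d-\Gamma_d(p).\tag{4}$$

If the decoder also knows the defects, the two capacities are $(1-p)\ln d$ and $2(1-p)\ln d$. Neither value is attained by an uninformed decoder.

**Corollary 3.** *For every $d\ge2$ and $0<p<1$,*
$$\ln d-\Gamma_d(p)\le Q_d(p)\le\tfrac12C_{E,d}(p)<(1-p)\ln d.$$

*Proof.* The lower bound is proved in Section IV, and assistance cannot reduce capacity. The distribution $\pi$ mixes a point mass with the uniform distribution, so strict concavity gives $\Gamma_d(p)>p\ln d$. Now apply (4). ∎

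### B. Special cases

*Case 1: Classical data.* A classical stuck-at memory has capacity $(1-p)\ln d$ with an informed encoder [1]–[3]. Without state information it is a $d$-ary symmetric channel with capacity $\ln d-\Gamma_d(p)$. Thus (2) says that the quantum capacity *with* state information equals the classical capacity *without* it. Likewise, (4) is the sum of these two classical capacities.

*Case 2: An uninformed encoder.* The qubit memory is then a depolarizing channel, whose quantum capacity is $\ln2-\frac34p\ln\frac1p+O(p)$ [10]. The value in (2) is $\ln2-\frac12p\ln\frac1p+O(p)$. Informing the encoder removes one third of the leading-order loss.

*Case 3: Frequent defects.* Split a qubit memory into two parts. Compress the defect positions of the first part to $h(p)$ nats per cell, and store them in the second part with a classical stuck-at code. The working cells of the first part then store qubits directly. The overall rate is
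$$\frac{(1-p)^2(\ln2)^2}{(1-p)\ln2+h(p)}.$$
At $p=2/3$ this exceeds $0.088$ qubits per cell, whereas (2) would give less than $0.082$. Some restriction on $p$ is therefore necessary in (2).

## IV. Proof of Achievability

The rates below also follow from Dupuis's coding theorems [4], [5], with a coherent copy of the cell as the auxiliary system. We give direct constructions from classical codes. The first uses coherent decoding, as in [19].

Fix a classical code for the channel $y=x+w$ on $\mathbb Z_d$, where $w\sim\pi$. Denote its codewords by $x(1),\dots,x(k)$, its decoder by $\hat m$, and its average error by $\epsilon$. Any rate below $\ln d-\Gamma_d(p)$ is attainable with $\epsilon\to0$.

In this section $s$ abbreviates $s^n$, and $\mathcal D$ is its set of stuck positions. The noise $w\sim\pi^n$ can be generated by drawing $s$ and then choosing $w$ uniformly among the words supported on $\mathcal D$.

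Let $\omega=e^{2\pi i/d}$. Define the phase operators $\Omega^x|z\rangle=\omega^{x\cdot z}|z\rangle$ and the Fourier basis $|\tilde w\rangle=d^{-n/2}\sum_z\omega^{w\cdot z}|z\rangle$. Then $\Omega^x|\tilde w\rangle=|\widetilde{w+x}\rangle$.

### A. Unassisted storage

Let $|\phi_s\rangle$ be the uniform superposition of the words consistent with $s$. Write $|\phi_s\rangle=\sum_wc_s(w)|\tilde w\rangle$. The distribution $|c_s(w)|^2$ is uniform on the words supported on $\mathcal D$.

*Encoding.* Call $m$ *ambiguous* if another message has a codeword agreeing with $x(m)$ outside $\mathcal D$. The encoder has the Kraus operator
$$\sum_{m\text{ unambiguous}}\Omega^{x(m)}|\phi_s\rangle\langle m|,$$
which is a partial isometry, and one operator $|\phi_s\rangle\langle m|$ for each ambiguous $m$. Its output lies in $\mathcal H(s)$, so the memory does not disturb it.

*Decoding.* Apply the isometry
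$$|\tilde y\rangle\mapsto|\hat m(y)\rangle\otimes\big|\widetilde{y-x(\hat m(y))}\big\rangle$$
and discard the second register.

*Analysis of the fidelity.* Let $\kappa_s(m)$ be the classical probability of correct decoding given $s$ and $m$, and let $\kappa_s$ be its average over $m$. Messages whose codewords agree outside $\mathcal D$ have the same classical output distribution, so their success probabilities sum to at most one. Therefore
$$\sum_{m\text{ ambiguous}}\kappa_s(m)\le\sum_{m\text{ ambiguous}}(1-\kappa_s(m))\le k(1-\kappa_s).$$
In the branch of the first Kraus operator, the amplitude of $|\Phi\rangle\otimes|\phi_s\rangle$ after the decoding isometry is
$$\frac1k\sum_{m\text{ unambiguous}}\kappa_s(m)\ge2\kappa_s-1.$$
The fidelity given $s$ is thus at least $\max(2\kappa_s-1,0)^2\ge4\kappa_s-3$. Its average is at least $1-4\epsilon$. Hence $Q_d(p)\ge\ln d-\Gamma_d(p)$.

### B. Entanglement-assisted storage

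The parties share $n$ maximally entangled pairs. The message is a pair $(m_1,m_2)$.

*Encoding.* The encoder measures its halves of the pairs in $\mathcal D$ in the standard basis, obtaining independent uniform outcomes $u_i$. Define $s_i'=s_i-u_i$ on $\mathcal D$ and $s_i'=*$ elsewhere. Then $s'$ has the same distribution as $S^n$.

Take a classical stuck-at code of rate close to $(1-p)\ln d$. Let $t$ be the word that it leaves in a memory with state $s'$ when writing $m_1$. The encoder applies the shift $|z\rangle\mapsto|z+t\rangle$, followed by $\Omega^{x(m_2)}$, and stores its halves. They now lie in $\mathcal H(s)$.

*Decoding.* The decoder measures each pair in the generalized Bell basis. A measured pair $|u_iu_i\rangle$ is an equal-modulus superposition of the $d$ Bell states with zero shift. The outcome is therefore $(t,\,x(m_2)+w)$, with $w$ uniform on the words supported on $\mathcal D$. The two classical decoders recover $m_1$ and $m_2$. This achieves (4).

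## V. Proof of Converse

### A. Two block entropy inequalities

A *cell matrix* is a matrix $K$ with $\|K\|_2=1$, whose rows are grouped by $s\in\mathbb Z_d\cup\{*\}$ and whose columns are grouped by $z\in\mathbb Z_d$, such that
$$K_{sz}=0\ \text{ for } s\notin\{z,*\},\qquad\|K_{zz}\|_2^2=p/d.$$
The blocks may have any finite sizes. Define
$$L(K)=\sum_{s,z}E(K_{sz})-E(K),\qquad L_0=H(S)+(1-p)\ln d-\Gamma_d(p).$$

**Lemma 4.** *Every cell matrix satisfies $L(K)\le L_0$.*

The squared moduli of the entries of $K$ form a joint distribution of a row index $T$ and a column index $U$. Let $S$ and $Z$ be the groups containing $T$ and $U$. For $d=2$, define
$$X(K)=h(p)-H(S|U),\qquad Y(K)=(1-p)\ln2-H(Z|T).$$

**Lemma 5.** *Let $d=2$.*

*(i) Every cell matrix satisfies $L(K)\le L_0-\frac12X(K)$.*

*(ii) If $p\le4\cdot10^{-5}$, there is $\lambda\in(0,\frac12)$, depending only on $p$, such that every cell matrix satisfies*
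$$L(K)\le L_0-\lambda X(K)-(1-\lambda)Y(K).$$

Both lemmas are proved in Section VI.

### B. Reduction to one cell

Consider any states $\rho_{s^n}$ on $B^nR$ supported on $\mathcal H(s^n)\otimes R$. Let $\rho$ be their average, and let $Z^n$ be the outcome of measuring $B^n$ in the standard basis. Write
$$P_{S^n}(s^n)\rho_{s^n}=\sum_l|\psi_{s^n,l}\rangle\langle\psi_{s^n,l}|.$$
Let $K$ have the rows $\langle\psi_{s^n,l}|$. Its columns are indexed by $z^n$ and a basis of $R$, and $K^\dagger K=\rho$.

Let $K[s^i,z^i]$ be the submatrix with row prefix $s^i$ and column prefix $z^i$. For $1\le i\le n+1$, set
$$K^{(i)}=\bigoplus_{s^{i-1},\,z^{i-1}}K[s^{i-1},z^{i-1}].$$
For $i\le n$, grouping rows by $s_i$ and columns by $z_i$ makes $K^{(i)}$ a cell matrix. The direct sum of its blocks is $K^{(i+1)}$, so
$$L(K^{(i)})=E(K^{(i+1)})-E(K^{(i)}).$$
At the two ends, $E(K^{(1)})=H(B^nR)$ and $E(K^{(n+1)})=H(S^nZ^nR)$. Hence
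$$H(B^nR)=H(S^nZ^nR)-\sum_{i=1}^nL(K^{(i)}).\tag{5}$$

A column index of $K^{(i)}$ determines $(s^{i-1},z^n)$, and a row index determines $(s^n,z^{i-1})$. For $d=2$, the chain rule and the fact that conditioning reduces entropy give
$$\sum_iX(K^{(i)})\ge nh(p)-H(S^n|Z^n),\tag{6}$$
$$\sum_iY(K^{(i)})\ge n(1-p)\ln2-H(Z^n|S^n).\tag{7}$$

### C. Converse of Theorem 2

Fix a message $m$, and let $R$ be the decoder's share of the entanglement. Its state depends on neither $m$ nor $S^n$. For this message,
$$\begin{aligned}H(B^nR)_m&\overset{(a)}{\ge}H(S^nZ^nR)_m-nL_0\\&\overset{(b)}{\ge}nH(S)+H(R)-nL_0\\&=H(R)+n\big[\Gamma_d(p)-(1-p)\ln d\big],\end{aligned}$$
where (a) follows from (5) and Lemma 4, and (b) holds because $Z^n$ is classical and $R$ is independent of $S^n$.

The state averaged over messages has entropy at most $n\ln d+H(R)$. The Holevo information of the message is therefore at most $n[(2-p)\ln d-\Gamma_d(p)]$. The Holevo bound and Fano's inequality complete the proof. ∎

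### D. Converse of Theorem 1

Take a $(k,n)$ code with fidelity $1-\epsilon$, and let $R$ be its reference. The quantum Fano inequality gives $H(\hat MR)\le\ln2+2\epsilon\ln k$. Thus
$$\begin{aligned}(1-4\epsilon)\ln k-2\ln2&\overset{(a)}{\le}H(\hat M)-H(\hat MR)\\&\overset{(b)}{\le}H(B^n)-H(B^nR)\\&\overset{(c)}{\le}H(Z^n)-H(B^nR)=:J,\end{aligned}\tag{8}$$
where (a) uses the Araki–Lieb inequality, (b) is data processing, and (c) holds because a basis measurement cannot decrease entropy.

For $d=2$ we have $H(S)=h(p)+p\ln2$ and $L_0=h(p)+\ln2-h(p/2)$. Also,
$$H(S^nZ^nR)\ge H(S^nZ^n)=H(Z^n)+H(S^n|Z^n)=nH(S)+H(Z^n|S^n).\tag{9}$$

Suppose first that $p\le4\cdot10^{-5}$. Average the two expressions in (9) with weights $\lambda$ and $1-\lambda$. Insert the result into (5), and apply Lemma 5(ii), (6) and (7). Both conditional entropies cancel, leaving
$$H(B^nR)\ge\lambda H(Z^n)+n\big[h(p/2)-\lambda\ln2\big].$$
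Consequently,
$$J\le(1-\lambda)H(Z^n)+n\big[\lambda\ln2-h(p/2)\big]\le n\big[\ln2-h(p/2)\big].$$
Together with (8) and Section IV, this proves (2).

For general $p$, use equal weights in (9), together with Lemma 5(i) and (6). This gives
$$J\le\tfrac12H(Z^n)-\tfrac12H(Z^n|S^n)+n\big[(1-\tfrac p2)\ln2-h(p/2)\big].$$
The Holevo bound gives $H(B^nR)\ge I(S^n;Z^n)$, that is, $H(Z^n|S^n)\ge J$. Using also $H(Z^n)\le n\ln2$, we obtain
$$J\le n\big[(1-\tfrac p3)\ln2-\tfrac23h(p/2)\big].$$
This is the left inequality in (3). The right inequality was proved in Section IV. ∎

## VI. The Block Entropy Inequalities

We first write $L_0-L(K)$ as a sum of two nonnegative remainders. We then show that one of them controls $X(K)$, and that a small part of it, added to the other, controls $Y(K)$.

Put
$$V_z=K_{*z},\qquad a_z=K_{zz}^\dagger K_{zz},\qquad b_z=V_z^\dagger V_z,\qquad c_z=a_z+db_z.$$
With $V=[V_0\ \cdots\ V_{d-1}]$, we have $K^\dagger K=\bigoplus_za_z+V^\dagger V$. Moreover, $\sum_z\operatorname{Tr}a_z=p$ and $\sum_z\operatorname{Tr}b_z=1-p$. Scalars added to matrices denote multiples of the identity.

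### A. Proof of Lemma 4

For $t>0$, let $G_z=V_z(t+a_z)^{-1}V_z^\dagger$ and
$$\sigma(t)=\ln\det\Big(1+\sum_zG_z\Big)-\frac1d\sum_z\ln\det(1+dG_z).$$
Concavity of $\ln\det$ gives $\sigma(t)\ge0$. By the matrix determinant lemma,
$$\sigma(t)=\ln\det(t+K^\dagger K)-\sum_z\Big[\big(1-\tfrac1d\big)\ln\det(t+a_z)+\tfrac1d\ln\det(t+c_z)\Big].$$
Apply to each eigenvalue the identity
$$\int_0^\infty\Big[\ln\Big(1+\frac xt\Big)-\frac x{1+t}\Big]dt=x-x\ln x\qquad(x\ge0).$$
The weighted dimensions and traces cancel, so
$$\Delta_1:=\int_0^\infty\sigma(t)\,dt=E(K)-\sum_z\Big[\big(1-\tfrac1d\big)\eta(a_z)+\tfrac1d\eta(c_z)\Big]\ge0.\tag{10}$$

Next, set $\theta=\dfrac{p/d}{1-p+p/d}$ and
$$\chi_z=D(a_z\|\theta c_z)+D\big(db_z\|(1-\theta)c_z\big),\qquad\Delta_2=\frac1d\sum_z\chi_z.$$
The first arguments and the second arguments have the same total trace, so Klein's inequality gives $\chi_z\ge0$. Expanding,
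$$\chi_z=\eta(c_z)-\eta(a_z)-d\,\eta(b_z)+d\ln d\operatorname{Tr}b_z-\ln\theta\operatorname{Tr}a_z-d\ln(1-\theta)\operatorname{Tr}b_z.$$
Substitute this into (10). Since
$$(1-p)\ln d-\tfrac pd\ln\theta-(1-p)\ln(1-\theta)=L_0,$$
we obtain
$$L(K)=L_0-\Delta_1-\Delta_2.\tag{11}$$
This proves Lemma 4. ∎

### B. Proof of Lemma 5(i)

From now on $d=2$. Let $r=p/(1-p)$ and $\theta_j=r/(r+j)$ for $j=1,2$. Thus $\theta_1=p$ and $\theta_2=\theta$. For $\alpha,\beta\ge0$, define
$$f_j(\alpha,\beta)=\alpha\ln\frac{\alpha}{\theta_j(\alpha+j\beta)}+j\beta\ln\frac{j\beta}{(1-\theta_j)(\alpha+j\beta)},$$
with zero-weight terms omitted. Let $\delta(x,m)=x\ln(x/m)-x+m\ge0$. Minimizing over $m$ shows that
$$f_j(\alpha,\beta)=\inf_{m>0}\big[r\,\delta(\alpha/r,m)+j\,\delta(\beta,m)\big].$$
Hence $f_2\ge f_1\ge0$.

Let $N_\tau\ge0$ satisfy $\sum_\tau N_\tau\le1$. Complete these operators to a measurement and apply data processing to both terms of $\chi_z$. The extra outcome contributes a nonnegative amount, so
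$$\chi_z\ge\sum_\tau f_2(\operatorname{Tr}N_\tau a_z,\operatorname{Tr}N_\tau b_z).\tag{12}$$
Measuring the column index gives
$$2\Delta_2\ge\sum_{z,u}f_1\big((a_z)_{uu},(b_z)_{uu}\big)=h(p)-H(S|U)=X(K).\tag{13}$$
Part (i) follows from (11). ∎

### C. A lower bound on $\Delta_1$

Set $v=\frac34$ and $c=\frac{75}{128}$. Define
$$\xi_z=a_z+vb_z,\qquad P_z(t)=V_z(t+\xi_z)^{-1}V_z^\dagger=G_z(1+vG_z)^{-1}.$$

*Step 1: A Hilbert–Schmidt bound.* With $\Lambda_z=1+2G_z$,
$$\sigma(t)=\ln\det\frac{\Lambda_0+\Lambda_1}2-\frac12\ln\det\Lambda_0-\frac12\ln\det\Lambda_1.$$
This is the S-divergence of $\Lambda_0$ and $\Lambda_1$ [18]. Consider the Cayley transforms
$$W_z=\big(\tfrac53-\Lambda_z\big)\big(\tfrac53+\Lambda_z\big)^{-1}=\tfrac14-\tfrac{15}{16}P_z(t).$$
They are Hermitian strict contractions. For $z,z'\in\{0,1\}$,
$$1-W_zW_{z'}=\tfrac{10}3\big(\tfrac53+\Lambda_z\big)^{-1}(\Lambda_z+\Lambda_{z'})\big(\tfrac53+\Lambda_{z'}\big)^{-1}.$$
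Taking determinants and expanding the logarithms,
$$\begin{aligned}\sigma(t)&=\ln\det(1-W_0W_1)-\tfrac12\sum_z\ln\det(1-W_z^2)\\&=\sum_{j\ge1}\frac1j\Big[\tfrac12\operatorname{Tr}W_0^{2j}+\tfrac12\operatorname{Tr}W_1^{2j}-\operatorname{Re}\operatorname{Tr}(W_0W_1)^j\Big].\end{aligned}$$
Each bracket is nonnegative by Hölder's inequality for Schatten norms and the arithmetic-geometric mean inequality. Keeping only $j=1$ gives
$$\sigma(t)\ge\tfrac12\|W_0-W_1\|_2^2=cv\,\|P_0(t)-P_1(t)\|_2^2.\tag{14}$$

*Step 2: A measurement indexed by the rows.* For each row $\tau$ in the group $*$, let
$$|\zeta_{z\tau}\rangle=V_z^\dagger|\tau\rangle,\qquad q_{z\tau}=\|\zeta_{z\tau}\|^2=\Pr(T=\tau,Z=z).$$
For operators $O$ supported on the support of $\xi_z$, define
$$\mathcal T_z(O)=\int_0^\infty(t+\xi_z)^{-1}O\,(t+\xi_z)^{-1}dt.$$
This map is positive and self-adjoint, and $\mathcal T_z(\xi_z)$ is the projector onto that support. Each $\zeta_{z\tau}$ lies in the support. Put
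$$N_{z\tau}=v\,\mathcal T_z(|\zeta_{z\tau}\rangle\langle\zeta_{z\tau}|),\qquad u_{z\tau}=\operatorname{Tr}N_{z\tau}b_z.$$
Then $\sum_\tau N_{z\tau}=\mathcal T_z(vb_z)\le1$, and $\operatorname{Tr}N_{z\tau}\xi_z=vq_{z\tau}$. Hence
$$\operatorname{Tr}N_{z\tau}a_z=v(q_{z\tau}-u_{z\tau}),\qquad0\le u_{z\tau}\le q_{z\tau}.$$
By (12),
$$\Delta_2\ge\frac12\sum_{z,\tau}f_2\big(v(q_{z\tau}-u_{z\tau}),\,u_{z\tau}\big).\tag{15}$$

The same numbers $u_{z\tau}$ appear in (14), because
$$\int_0^\infty\|P_z(t)|\tau\rangle\|^2dt=\langle\zeta_{z\tau}|\mathcal T_z(b_z)|\zeta_{z\tau}\rangle=\frac{u_{z\tau}}v.$$
Integrate (14) and apply the reverse triangle inequality in $L^2(dt)$ to each vector $P_0(t)|\tau\rangle-P_1(t)|\tau\rangle$. This gives
$$\Delta_1\ge c\sum_\tau\big(\sqrt{u_{0\tau}}-\sqrt{u_{1\tau}}\big)^2.\tag{16}$$

### D. Proof of Lemma 5(ii)

It remains to combine the scalar bounds (15) and (16). Terms with $q_{z\tau}=0$ have $u_{z\tau}=0$ and are omitted below. Define
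$$\ell_{z\tau}=\ln\frac{2q_{z\tau}}{q_{0\tau}+q_{1\tau}}.$$
Rows outside the group $*$ determine $Z$, so $Y(K)=\sum_{z,\tau}q_{z\tau}\ell_{z\tau}\ge0$.

We use the function $\varphi(x)=\ln2-h(\frac{1+x}2)$, which satisfies
$$\tfrac12x^2\le\varphi(x)\le1-\sqrt{1-x^2}\qquad(|x|\le1).\tag{17}$$
Indeed, $\varphi'(x)=\operatorname{artanh}x$ lies between $x$ and $x/\sqrt{1-x^2}$ on $[0,1)$.

*The first remainder.* Fix $\tau$ and suppress it. If $u_0+u_1>0$, Gibbs' inequality and (17) give
$$\sum_zu_z\ell_z\le(u_0+u_1)\,\varphi\Big(\frac{u_0-u_1}{u_0+u_1}\Big)\le(\sqrt{u_0}-\sqrt{u_1})^2.$$
Therefore (16) implies
$$\Delta_1\ge c\sum_{z,\tau}u_{z\tau}\ell_{z\tau}.\tag{18}$$

*The second remainder.* Let $\alpha=v(q-u)$, where $0\le u\le q$. For any real $\gamma$,
$$\begin{aligned}f_2(\alpha,u)&\overset{(a)}{\ge}\gamma\alpha-(\alpha+2u)\ln(1-\theta+\theta e^\gamma)\\&\overset{(b)}{\ge}\gamma\big[\alpha-\theta(\alpha+2u)\big]-\theta(\alpha+2u)(e^\gamma-1-\gamma)\\&\overset{(c)}{\ge}\frac{2\gamma}{2+r}\big[vq-(v+r)u\big]-2\theta q\,(e^\gamma-1-\gamma),\end{aligned}$$
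where

(a) is the variational lower bound for binary relative entropy,

(b) uses $\ln(1+x)\le x$,

(c) uses $\theta=r/(2+r)$, $\alpha+2u\le2q$ and $e^\gamma-1-\gamma\ge0$.

Apply this in (15) with $\gamma=10\,\ell_{z\tau}$, and set
$$\mu=\frac{c\,(2+r)}{10\,(v+r)}\le\frac{2c}{10v}=\frac5{32}.$$
When $\mu\Delta_2$ is added to (18), all terms involving $u_{z\tau}$ cancel:
$$\Delta_1+\mu\Delta_2\ge\frac{cv}{v+r}\,Y(K)-\mu\theta\sum_{z,\tau}q_{z\tau}\big(e^{10\ell_{z\tau}}-1-10\ell_{z\tau}\big).\tag{19}$$

*The error term.* For fixed $\tau$, write $q_0=m(1+x)/2$ and $q_1=m(1-x)/2$. Then $\sum_zq_z\ell_z=m\varphi(x)\ge0$, and
$$\sum_zq_z\big(e^{10\ell_z}-1\big)=m\Big[\frac{(1+x)^{11}+(1-x)^{11}}2-1\Big]\le1023\,mx^2\le2046\,m\varphi(x).$$
The first inequality holds because the bracket is an even polynomial with nonnegative coefficients, no constant term, and value $1023$ at $x=1$. The second is (17). The sum in (19) is thus at most $2046\,Y(K)$.

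Using $\theta\le r/2$ and $v/(v+r)\ge1-4r/3$, we conclude that
$$\Delta_1+\mu\Delta_2\ge\Big(\frac{75}{128}-\frac{25}{32}r-\frac{5115}{32}r\Big)Y(K)\ge\Big(\frac{75}{128}-161r\Big)Y(K).$$
If $p\le4\cdot10^{-5}$, then $r\le1/24999$, so $161r<1/128$. The coefficient of $Y(K)$ is then at least $37/64$.

Finally, let $\lambda=(1-\mu)/2\in(0,\frac12)$. Then $1-\lambda=(1+\mu)/2\le37/64$. By (13),
$$\Delta_1+\Delta_2=(\Delta_1+\mu\Delta_2)+2\lambda\Delta_2\ge(1-\lambda)Y(K)+\lambda X(K).$$
Part (ii) follows from (11). ∎

## VII. Conclusions

We determined the quantum capacity of the stuck-at qubit memory on an interval of defect probabilities, and the entanglement-assisted capacity for all defect probabilities and cell dimensions. Both are strictly smaller than with an informed reader, so the Kuznetsov–Tsybakov theorem does not extend to quantum data. When defects are rare, no code improves on a classical code for the binary symmetric channel applied to the phases of the cells.

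The constant $4\cdot10^{-5}$ comes from our estimates and is not claimed to be sharp. Case 3 shows that (2) fails at $p=2/3$, and the exact range of validity remains open. We have not determined the unassisted capacity for $d>2$ or for unequal stuck-at probabilities. Noisy working cells, which Dupuis's original formulation allows, are also not covered.

## Appendix: Cells Stuck at Zero

Consider Dupuis's example with noiseless working cells: each qubit is stuck at $|0\rangle$ with probability $p$. Its assisted capacity follows from two known results. Let $g(x)=h\big(\frac{1+\sqrt{1-4x}}2\big)$.

The first is (1), from [4]. The supremum there is over joint states of $R$, the channel input and $S$, with the prescribed marginal on $S$. We may take $S$ classical, because the channel measures $S$ and this measurement cannot increase $I(R;S)$.

The second is [14, Theorem 4.2], also proved in [15]. If $K=\begin{pmatrix}K_1&K_2\\K_3&0\end{pmatrix}$ and the numbers $m_j=\|K_j\|_2^2$ sum to one, then
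$$E(K)\ge\sum_{j:\,m_j>0}m_jE(K_j/\sqrt{m_j})+g(m_2m_3).\tag{20}$$

**Proposition 6.** *The entanglement-assisted classical capacity of the stuck-at-zero qubit memory is*
$$\max_{0\le\alpha\le1}\Big[(1-p)h(\alpha)+h\big((1-p)\alpha\big)-g\big(p(1-p)\alpha\big)\Big].$$

*Proof.* The objective in (1) equals $H(R|S)+H(B)-H(BR)$. Let $\alpha=\Pr(Z=1|S=*)$, and factor $\rho_{BR}=K^\dagger K$ as in Section V-B. The matrix $K$ has the form in (20), with $m_2=(1-p)\alpha$ and $m_3=p$. Hence
$$H(BR)\ge H(R|S,Z)+g\big(p(1-p)\alpha\big).$$
Also, $H(R|S)\le H(R|S,Z)+(1-p)h(\alpha)$ and $H(B)\le h((1-p)\alpha)$. These three bounds give the converse. All are equalities when $BR$ is in the state $\sqrt{1-\alpha}\,|00\rangle+\sqrt\alpha\,|11\rangle$ for a working cell and $|00\rangle$ for a stuck cell. ∎
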